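# Realizability of tropical curves in a plane: where lines suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birkmeyer and Gathmann gave explicit inequalities that decide whether a tropical curve in the standard tropical plane is realizable, provided it has a single bounded edge, passing through the origin. We give such a criterion for every curve whose vertices and ends avoid one configuration, which we call a skew triple. Degree, genus, number of vertices and characteristic are arbitrary. We prove a companion theorem for all planes in $\mathbb P^n$, and we show that no criterion of this kind survives once a skew triple is allowed. We also answer a question of Brugallé and Shaw on self-intersection numbers.

## 1. Introduction

Let $K$ be an algebraically closed field. Let $\mathbb K$ be the field of series $\sum a_ct^c$ over $K$ with well-ordered support in $\mathbb R$. Let $X\subset\mathbb P^n$ be a plane defined over $K$ and contained in no coordinate hyperplane, with homogeneous coordinate ring $R$ over $K$.

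A *tropical curve* in $\Sigma=\operatorname{Trop}X$ is a balanced one-dimensional rational polyhedral complex with positive integer weights. It is *realizable* if it equals $\operatorname{Trop}(f):=\operatorname{Trop}(I(X)+(f))$, with weights, for a nonzero form $f\in R\otimes\mathbb K$. The *standard plane* is $x_0+x_1+x_2+x_3=0$, with tropicalization $L^3_2$.

### Previous results

For fan curves, Bogart–Katz [BK] and Brugallé–Shaw [BS] found obstructions to realizability. The paper [BS] also classifies the fans with at most three rays that come from integral complex curves. Birkmeyer, Gathmann and Schmitz [BGS] gave an algorithm for fan curves, further obstructions, and an example that depends on the characteristic.

Birkmeyer and Gathmann [BG] extended the algorithm to all tropical curves. They also solved the problem by explicit inequalities for two classes in $L^3_2$ [BG, Propositions 4.9 and 4.15]:

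- fans contained in two opposite cones;
- curves with exactly one bounded edge, passing through the origin.

I know of no complete non-algorithmic criterion for a larger class of curves in $L^3_2$. Birkmeyer's dissertation [B] treats hypersurfaces in matroid fans; I have not been able to consult it.

### Notation

We may assume that the lines $L_i=X\cap\{x_i=0\}$ are distinct, since a repeated line only repeats a tropical coordinate. A *node* is a point on at least two of them. For a node $p$ put $e_p=\sum_{i:\,p\in L_i}e_i$.

Represent points of $\mathbb R^{n+1}/\mathbb R\mathbf 1$ by vectors with minimum coordinate $0$. Then $\Sigma$ is the fan with rays $\rho_i=\mathbb R_{\ge0}e_i$ and $\rho_p=\mathbb R_{\ge0}e_p$, and with cones $\sigma_{p,i}=\rho_p+\rho_i$ for $p\in L_i$.

A *frame* is a union of closed cones of this fan that contains every $\rho_i$. Let $\Phi(C)$ be the smallest frame containing the vertices of $C$ and the directions of its unbounded edges (its *ends*). Edges of $C$ may leave $\Phi(C)$. A node $p$ is *active* if $\rho_p\subset\Phi(C)$.

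**Definition.** A frame is *skew* if it contains a *skew triple*, that is, cones $\sigma_{p,i},\sigma_{q,j},\rho_r$ with
$$p\notin L_j,\qquad q\notin L_i,\qquad r\notin L_i\cup L_j\cup\overline{pq}.$$

In the standard plane write $p_{ij}=L_i\cap L_j$. Up to permuting coordinates, the only skew triple is $\sigma_{p_{01},0},\sigma_{p_{23},3},\rho_{p_{12}}$. So $\Phi(C)$ is skew exactly when, after a permutation, $C$ has vertices or end directions $w,w',w''$ with
$$w_0>w_1>0,\qquad w'_3>w'_2>0,\qquad w''_1,w''_2>0.\tag{1}$$

Every tropical curve $C$ has a degree $d$ and is the divisor of a canonical piecewise affine function $\varphi_C$ on $\Sigma$ (Lemma 2). Every form $M$ also has a function $\varphi_M$ (Section 2). For a product of linear forms over $K$ it is
$$\varphi_M(ae_p+be_i)=a\operatorname{mult}_pM+b\operatorname{ord}_{L_i}M.$$
We say that $C$ is *cut out by* a set $\mathcal M\subset R$ of forms if
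$$\varphi_C=\min_M(c_M+\varphi_M)$$
for finitely many $M\in\mathcal M$ of degree $d$ and real numbers $c_M$. When $\mathcal M$ consists of the monomials in the $x_i$, this says that $C$ is the stable intersection of $\Sigma$ with a tropical hypersurface.

### Results

In $L^3_2$ the function $\varphi_C$ is concave on each quadrant $\sigma_{ij}=\rho_i+\rho_j$, $i<j$. Define the *heights*
$$h_{ij}(\mu)=\sup_{w\in\sigma_{ij}}\bigl(\varphi_C(w)-\mu_1w_i-\mu_2w_j\bigr)\in[0,\infty],\qquad \mu\in\mathbb N^2 .$$
The curve divides $\sigma_{ij}$ into *regions*. On each region $\varphi_C=h_{ij}(\mu)+\mu_1w_i+\mu_2w_j$ for some $\mu\in\mathbb N^2$, the *slope* of the region.

A *line monomial* is a product $M=x_0^{a_0}x_1^{a_1}x_2^{a_2}x_3^{a_3}y^b$, where $y$ is one of the three *diagonals* $x_0+x_1$, $x_0+x_2$, $x_0+x_3$. Put
$$E_{ij}(M)=\begin{cases}\{(a_i+b,a_j),\ (a_i,a_j+b)\}&\text{if }y(p_{ij})=0,\\ \{(a_i,a_j)\}&\text{otherwise.}\end{cases}$$

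**Theorem A.** *Let $C\subset L^3_2$ be a tropical curve of degree $d$ such that $\Phi(C)$ is not skew. The following are equivalent.*

*(a) $C$ is realizable.*

*(b) $C$ is cut out by line monomials.*

*(c) For each region, say in $\sigma_{ij}$ with slope $\mu$, there is a line monomial $M$ of degree $d$ with $\mu\in E_{ij}(M)$ and*
$$h_{kl}(\nu)\le h_{ij}(\mu)\qquad\text{for all }k<l\text{ and all }\nu\in E_{kl}(M).$$

*Only diagonals through two active nodes are needed. If there is no such diagonal, $C$ is realizable if and only if it is the stable intersection of $L^3_2$ with a tropical surface.*

View the active nodes as edges of the complete graph on $\{0,1,2,3\}$. Condition (1) needs a path of three edges. So Theorem A covers every curve whose active nodes lie in a matching, a star or a triangle. In the last two cases one may add any vertices and ends on the other three rays $\rho_p$.

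For two opposite cones the criterion becomes one inequality per region. Put
$$\ell_{ij}(c,k)=\#\{\nu\in\mathbb N^2:\ \nu_1+\nu_2=k,\ h_{ij}(\nu)\le c\}.$$

**Corollary B.** *A tropical curve $C\subset\sigma_{01}\cup\sigma_{23}$ of degree $d$ is realizable if and only if the following condition holds, together with the one obtained by exchanging $01$ and $23$. For each region of $\sigma_{01}$, with slope $\mu$,*
$$\ell_{23}(c,\ d-k+\lambda-1)\ge\lambda,\qquad\text{where } c=h_{01}(\mu),\quad k=\mu_1+\mu_2,\quad \lambda=\ell_{01}(c,k).\tag{2}$$

Both explicit criteria of [BG] are special cases of this corollary; see Section 4.

The next result applies to any plane. For a set $S$ of nodes, let $\Phi_S$ be the union of all $\rho_i$ and all $\sigma_{p,i}$ with $p\in S$.

**Theorem C.** *Let $X$ be any plane, $S$ a set of nodes, and $C$ a tropical curve whose active nodes lie in $S$.*

*(i) Suppose that $S$ lies on a line $z=0$, not necessarily one of the $L_i$. Then $C$ is realizable if and only if it is cut out by monomials in $x_0,\dots,x_n,z$.*

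*(ii) Suppose that $S$ is not collinear, and that all but one of the lines $L_i$ meeting $S$ are concurrent. Then $C$ is realizable if and only if it is the stable intersection of $\Sigma$ with a tropical hypersurface.*

*(iii) For every other $S$, the frame $\Phi_S$ is skew.*

The next theorem shows that Theorem A is sharp among frames, and Theorem C among sets of nodes.

**Theorem D.** *Let $\Phi$ be a skew frame in any plane.*

*(i) For every $N$ there is a realizable fan curve in $\Phi$ that is not cut out by products of forms of degree at most $N$.*

*If the plane is the standard one, then moreover:*

*(ii) For every integer $k\ge1$ there is a fan curve in $\Phi$ that is realizable exactly when $k\neq0$ in $K$.*

*(iii) Let $\operatorname{char}K=0$. For every lattice polygon $\Delta$ and every $m\ge1$, there are $2m+1$ explicit fan curves in $\Phi$ with the following property. At least one of them is realizable if and only if some Laurent polynomial has Newton polygon $\Delta$ and multiplicity $m$ at $(1,1)$.*

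Thus a frame in $L^3_2$ is non-skew if and only if realizability of the curves it carries is independent of $K$. I do not give a closed criterion for skew frames. By (iii), such a criterion would solve the interpolation problem that governs blow-ups of toric surfaces at a general point, studied for example in [GK] and [CLTU].

Finally, Brugallé and Shaw ask whether a fan curve that comes from an integral curve in a plane in $(\mathbb C^*)^3$ can have $C^2\le-2$ [BS, Question 1.6]. Section 7 gives an example.

### Sources of ideas

Expanding by powers of $t$, and taking generic sums of line monomials, are ideas from [BG]. Section 3 uses the Rees algebra technique for Cox rings, as in [HKL] and [KM]. The spanning property defined below is a version of the strong Khovanskii bases of [KM], where the complete intersection case is also studied. Theorem C(i) is related to Ottem's result on blow-ups at collinear points [O]. The fan case of Lemma 2 is in [S].

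## 2. Curves and functions

For a nonzero form $f\in R\otimes\mathbb K$ of degree $d$ and $w\in\Sigma$, define
$$\varphi_f(w)=\max_F\ \min_\nu\,(\operatorname{val}F_\nu+\nu\cdot w).$$
Here $F=\sum F_\nu x^\nu$ runs over the forms in $x_0,\dots,x_n$ that represent $f$.

To compute this at $w=ae_p+be_i\in\sigma_{p,i}$, take an *adapted basis* of $R_1$, meaning a basis $(x_i,z,z')$ with $z(p)=0$. Write $f=\sum f_{\alpha\beta}\,x_i^\alpha z^\beta z'^{\,d-\alpha-\beta}$. Then
$$\varphi_f(w)=\min_{\alpha,\beta}\bigl(\operatorname{val}f_{\alpha\beta}+(a+b)\alpha+a\beta\bigr).\tag{3}$$
Indeed, changes of adapted basis are triangular, so the right side does not depend on the basis. Taking $z,z'$ among the coordinates gives "$\ge$". Each $x_l$ is a $K$-combination of basis elements of weight at least $w_l$, which gives "$\le$".

Formula (3) has the following consequences.

- $\varphi_{fg}=\varphi_f+\varphi_g$ and $\varphi_{f+g}\ge\min(\varphi_f,\varphi_g)$.
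- $\varphi_f$ is concave on each $\sigma_{p,i}$. If only $L_i$ and $L_j$ pass through $p$, it is concave on the whole quadrant $\rho_i+\rho_j$.
- If $f\in R$, then $\varphi_f$ is nonnegative and positively homogeneous.
- If $f=\sum_ct^cf_c$ with $f_c\in R$, then
$$\varphi_f=\min_c\,(c+\varphi_{f_c}).\tag{4}$$

Let $\varphi$ be a continuous piecewise affine function on $\Sigma$, with finitely many pieces and integer slopes, and let $d\in\mathbb Z$. Define a cycle $\operatorname{div}_d\varphi$ as follows. Inside each two-dimensional cone it is the corner locus of $\varphi$ with the usual weights, which are positive where $\varphi$ is concave. Its weights at general points of $\rho_i$ and of $\rho_p$ are, respectively,
$$d-\partial_{e_i}\varphi-\sum_{p\in L_i}\partial_{e_p-e_i}\varphi
\qquad\text{and}\qquad
\partial_{e_p}\varphi-\sum_{i:\,p\in L_i}\partial_{e_i}\varphi .\tag{5}$$
Here $\partial$ denotes a one-sided directional derivative. This cycle is the divisor of the rational function $\varphi-dw_0$ in the sense of [AR], in the min convention. Hence it is balanced.

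**Lemma 1.** *For a nonzero form $f$ of degree $d$, we have $\operatorname{Trop}(f)=\operatorname{div}_d\varphi_f$.*

*Proof.* Let $w\in\sigma_{p,i}$. Write $f$ and all $x_l$ in an adapted basis $(x_i,x_j,x_k)$, and take initial forms in that basis.

The ideal $\operatorname{in}_w(I(X)+(f))$ contains $\operatorname{in}_wf$ and the linear forms $x_l-\operatorname{in}_wx_l$. These generate it, because initial ideals preserve the Hilbert function [MS, §2.4]. So the initial degeneration in the torus is the curve $\operatorname{in}_wf=0$ in the complement of the lines $\operatorname{in}_wx_l=0$. The weight at a general point of an edge is the number of its components, with multiplicity [MS, Definition 3.4.3].

If $w$ is interior to $\sigma_{p,i}$, that complement is the two-dimensional torus. We get the weighted corner locus of (3).

If $w$ is general on $\rho_i$, then $\operatorname{in}_wf=x_i^\alpha G$. Here $\alpha=\partial_{e_i}\varphi_f$, and $G$ is a form of degree $d-\alpha$ on $L_i$ that does not depend on the basis. The weight counts the zeros of $G$ away from the nodes. By (3), $G$ has order $\partial_{e_p-e_i}\varphi_f$ at a node $p$. This gives the first formula in (5).

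If $w$ is general on $\rho_p$, then $\operatorname{in}_wf=G(x_i,x_j)\,x_k^{d-\deg G}$ with $\deg G=\partial_{e_p}\varphi_f$. Up to a scalar, $G$ does not depend on the basis. The weight counts the linear factors of $G$ other than the $x_l$ with $p\in L_l$. Such an $x_l$ occurs $\partial_{e_l}\varphi_f$ times. This gives the second formula. ∎

**Lemma 2.** *For every tropical curve $C\subset\Sigma$ there is a unique pair $(d,\varphi_C)$ such that $C=\operatorname{div}_d\varphi_C$, $\varphi_C(0)=0$, and $\varphi_C$ is eventually constant on each $\rho_i$.*

*Proof.* In the interior of a cone $\sigma=\sigma_{p,i}$, the balanced graph $C$ is the corner locus of a concave function $\varphi_\sigma$ with integer slopes. This function is unique up to an affine function. Normalize it to vanish at $0$ and to be eventually constant on both boundary rays.

Let $w\ne0$ lie on a boundary ray $\rho$. The slope of $\varphi_\sigma|_\rho$ drops at $w$ by the *flux* into $\sigma$. This is the weighted sum of the components transverse to $\rho$ of the edges that leave $w$ into $\sigma$.

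The primitive normal vectors of the cones around $\rho_i$ are the $e_p-e_i$, and those around $\rho_p$ are the $e_i$. In both cases their only relation modulo $\rho$ and $\mathbf 1$ is that their sum vanishes. Balancing at $w$ therefore makes the flux the same for all cones containing $\rho$. So the $\varphi_\sigma$ glue to a function $\varphi$.

The cycle $C-\operatorname{div}_0\varphi$ is balanced and supported on the rays. Hence it has constant weights $m_i,m_p$, with $\sum m_ie_i+\sum m_pe_p=d\mathbf 1$ for some $d$. Let $\psi$ be linear on each cone, with $\psi(e_i)=0$ and $\psi(e_p)=m_p$. By (5) this cycle is $\operatorname{div}_d\psi$. Take $\varphi_C=\varphi+\psi$.

For uniqueness, suppose that $\operatorname{div}_d\varphi=0$ and that $\varphi$ is normalized as in the statement. Then $\varphi$ is linear on each cone and $\varphi(e_i)=0$. Now (5) gives $\varphi(e_p)=0$ and $d=0$. ∎

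We call $d$ the degree of $C$. The eventual slope of $\varphi_f$ on $\rho_i$ is $\operatorname{ord}_{L_i}f$. Removing factors $x_i$ from $f$, or scaling $f$, does not change $\operatorname{Trop}(f)$. So Lemmas 1 and 2 give
$$C\text{ is realizable}\iff\varphi_C=\varphi_f\text{ for some form $f$ of degree }d.\tag{6}$$

**Lemma 3.** *Let $g\in R$ be a nonzero form and $c\in\mathbb R$. If $c+\varphi_g\ge\varphi_C$ on $\Phi(C)$, then this holds on all of $\Sigma$.*

*Proof.* Fix a node $p$.

First suppose that $p$ is active or lies on only two lines. If $p$ is active, let $\tau$ be any cone $\sigma_{p,i}$. Otherwise let $\tau$ be the quadrant at $p$. Both functions are concave on $\tau$, and $\partial\tau\subset\Phi(C)$.

A maximal domain of linearity $U$ of $\varphi_C|_\tau$ is the convex hull of its vertices plus the cone on its unbounded edge directions. All these vertices and directions lie in $\Phi(C)$. So the inequality holds at the vertices. Along such a direction $u$, the slope of $\varphi_C|_U$ is
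$$\lim_{s\to\infty}\varphi_C(su)/s\le\varphi_g(u).$$
Since $\varphi_g$ is concave and homogeneous, the inequality holds on $U$.

Now suppose that $p$ is inactive and lies on at least three lines. No edge meets $\rho_p\setminus\{0\}$ transversally, since equal positive fluxes into three cones would create a vertex. The part of an edge in $\sigma_{p,i}$ therefore has its endpoints, and its direction if it is unbounded, on $\rho_i$. So it lies in $\rho_i$.

Thus $\varphi_C$ is linear on each cone at $p$, and $\rho_p$ has weight $0$. By the normalization and (5), $\varphi_C$ vanishes on these cones. Finally $c\ge\varphi_C(0)=0$ and $\varphi_g\ge0$. ∎

Let $\mathcal M\subset R$ be a set of nonzero forms, finite in each degree. We say that $\mathcal M$ *spans on* a frame $\Phi$ if every nonzero form $f\in R$ is a $K$-linear combination of forms $M\in\mathcal M$ of the same degree that satisfy $\varphi_M\ge\varphi_f$ on $\Phi$.

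**Proposition 4.** *Every curve cut out by $\mathcal M$ is realizable. Conversely, if $\mathcal M$ spans on a frame containing $\Phi(C)$ and $C$ is realizable, then $C$ is cut out by $\mathcal M$.*

*Proof.* Suppose $\varphi_C=\min(c_M+\varphi_M)$. Put $f=\sum\gamma_Mt^{c_M}M$ with general $\gamma_M\in K$. Fix one adapted basis for each cone. No leading terms cancel in the finitely many coefficients of $f$ in these bases. So $\varphi_f=\varphi_C$ by (3).

Conversely, let $\varphi_C=\varphi_f$ with $f=\sum t^cf_c$. Expand each $f_c$ by the spanning property, and consider the pairs $(c,M)$ that occur. By (4), each satisfies $c+\varphi_M\ge\varphi_C$ on $\Phi(C)$, hence on $\Sigma$ by Lemma 3.

At any $w\in\Sigma$, some $c$ attains the minimum in (4). Some $M$ in the expansion of that $f_c$ has $\varphi_M(w)\le\varphi_{f_c}(w)$. So $\varphi_C$ is the minimum of the functions $c+\varphi_M$. For each $M$, keep only the least $c$. ∎

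## 3. Line monomials span

The next proposition is the main step.

**Proposition 5.** *In the standard plane, the line monomials span on every non-skew frame $\Phi$. Only diagonals through two nodes $p,q$ with $\rho_p,\rho_q\subset\Phi$ are needed.*

We use the following standard fact [H, Exercises III.2.3, III.3.4 and III.3.5].

> **(CM)** If $Q$ is a Cohen–Macaulay ring and $Z\subset\operatorname{Spec}Q$ is closed of codimension at least $k$, then $H^j_Z(Q)=0$ for $j<k$. In particular, regular functions extend across $Z$ if $k\ge2$, and $H^1(\operatorname{Spec}Q\setminus Z,\mathcal O)=0$ if $k\ge3$.

*Proof.* Let $f\in R$ be a nonzero form. We may assume that no $x_i$ divides $f$, so that $\varphi_f(e_i)=0$.

Subdivide the cones of $\Phi$ rationally so that $\varphi_f$ is linear on each piece. Let $W\subset\mathbb N^4$ consist of the primitive generators of the resulting rays, other than the $e_i$. Each $w\in W$ has exactly two nonzero coordinates. It suffices to write $f$ in terms of line monomials with $\varphi_M(w)\ge\varphi_f(w)$ for all $w\in W$.

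Let $T=R[s_w^{\pm1}:w\in W]$. For a nonzero form $g\in R$ put $\tilde g=g\prod_w s_w^{-\varphi_g(w)}\in T$. The map $g\mapsto\tilde g$ is multiplicative. Set
$$P=K[X_0,\dots,X_3,\ s_w:w\in W],\qquad m_i=X_i\prod_ws_w^{w_i},\qquad Q=P/(m_0+m_1+m_2+m_3).$$
The map $X_i\mapsto\tilde x_i$ identifies $Q[1/\prod s_w]$ with $T$. No $s_w$ divides $\sum m_i$, so $Q$ is a subring of $T$. It is a hypersurface ring, hence Cohen–Macaulay.

Let $n_{ij}=\gcd(m_i,m_j)$. This monomial involves exactly the variables $s_w$ for which $w$ has support $\{i,j\}$. For each of the three partitions $\pi=ij|kl$, let $D_\pi=V(n_{ij},n_{kl})\subset\operatorname{Spec}Q$.

*Step 1: $\tilde f$ is regular outside the three sets $D_\pi$.*

Fix $w\in W$. By the definition of $\varphi_f$, the form $f$ is a combination of monomials $x^\nu$ with $\nu\cdot w\ge\varphi_f(w)$. Hence $\tilde f\in Q[1/s_{w'}:w'\ne w]$. So $\tilde f$ is regular wherever at most one $s_w$ vanishes.

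For $w\ne w'$, the set $V(s_w,s_{w'})$ has codimension $2$ in $\operatorname{Spec}Q$, unless every $m_i$ is divisible by $s_w$ or $s_{w'}$. In that case the supports of $w$ and $w'$ are complementary, and the set lies in some $D_\pi$. Now apply (CM).

*Step 2: $\tilde f=\sum_\pi g_\pi$, where $g_\pi$ is regular outside $D_\pi$.*

The six monomials $n_{ij}$ involve disjoint sets of variables. So for $\pi\neq\pi'$, the set $D_\pi\cap D_{\pi'}$ has codimension at least $4$ in $\operatorname{Spec}P$, and at least $3$ in $\operatorname{Spec}Q$.

Let $U,U'\subset\operatorname{Spec}Q$ be open sets whose union has a complement of codimension at least $3$. By Mayer–Vietoris and (CM), the map $\mathcal O(U)\oplus\mathcal O(U')\to\mathcal O(U\cap U')$ is onto. Apply this once to separate one $D_\pi$ from the other two, and again to separate those two.

*Step 3: a function regular outside $D_\pi$ lies in $Q[\tilde y]$, where $y$ is the diagonal belonging to $\pi$.*

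Take $\pi=01|23$ and $y=x_0+x_1$. Put $a=n_{01}$ and $b=n_{23}$. If $a=1$ or $b=1$, then $D_\pi$ is empty and the function lies in $Q$, so this diagonal is not needed.

Otherwise write $m_0+m_1=a\xi$ and $m_2+m_3=b\eta$ in $P$. In $T$ we have $\tilde y=y/(ab)=\xi/b=-\eta/a$. Consider
$$Q'=P[Y]/(bY-\xi,\ aY+\eta).$$
The complement of $V(a,b)$ in $\operatorname{Spec}Q'$ is isomorphic to $\operatorname{Spec}Q\setminus D_\pi$, with $Y=\tilde y$.

We claim that $V(a,b,\xi,\eta)$ has codimension at least $4$ in $\operatorname{Spec}P$. A component of $V(a,b)$ is given by $s_w=s_{w'}=0$, where $w$ has support $\{0,1\}$ and $w'$ has support $\{2,3\}$. The restriction of $\xi$ to this component is
$$\bar\xi=\begin{cases}m_1/a&\text{if }w_0>w_1,\\ m_0/a&\text{if }w_0<w_1,\\ \xi&\text{if }w_0=w_1,\end{cases}$$
and similarly for $\bar\eta$. Both are nonzero, and we must show that they are coprime.

If $w_0=w_1$, then $\bar\xi$ is linear in $X_0$ with coprime coefficients, hence irreducible. It cannot divide $\bar\eta$, which does not involve $X_0$. The case $w'_2=w'_3$ is symmetric.

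In the remaining case we may assume $w_0>w_1$ and $w'_3>w'_2$. Then $\bar\xi=m_1/a$ and $\bar\eta=m_2/b$. A common prime factor would be a variable $s_{w''}$ with $w''_1,w''_2>0$. This is configuration (1), which is excluded because $\Phi$ is not skew. The claim follows.

By the claim, $V(a,b)\subset\operatorname{Spec}Q'$ has dimension at most $\dim P-3$. Its complement has dimension $\dim P-1$. So $Q'$ is a complete intersection in which $V(a,b)$ has codimension at least $2$. By (CM), every function regular outside $D_\pi$ comes from $Q'$. It therefore lies in $Q[\tilde y]$.

*Step 4: conclusion.*

By Steps 2 and 3, $\tilde f$ is a $K$-combination of elements $\tilde M\prod s_w^{k_w}$, with $M$ a line monomial and all $k_w\ge0$. In $T$, take the coefficient of $\prod s_w^{-\varphi_f(w)}$, and then its part of degree $\deg f$. This writes $f$ as a combination of line monomials with $\varphi_M(w)=\varphi_f(w)+k_w$ for all $w\in W$. ∎

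## 4. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* Propositions 4 and 5 give (a)⇔(b) and the last two assertions.

The affine function of a region dominates the concave function $\varphi_C$ on its quadrant, and $\varphi_C$ is bounded on both axes. So slopes do lie in $\mathbb N^2$.

On $\sigma_{kl}$ we have $\varphi_M=\min_{\nu\in E_{kl}(M)}(\nu_1w_k+\nu_2w_l)$. Hence
$$c+\varphi_M\ge\varphi_C\iff h_{kl}(\nu)\le c\quad\text{for all }k<l\text{ and }\nu\in E_{kl}(M).$$

Assume (b). On each region, some term $c_M+\varphi_M$ equals $\varphi_C$ on an open set. For this term $\mu\in E_{ij}(M)$ and $c_M=h_{ij}(\mu)$, which gives (c).

Conversely, for $M$ as in (c), the function $h_{ij}(\mu)+\varphi_M$ dominates $\varphi_C$ and equals it on the region. Taking the minimum over all regions gives (b). ∎

The proof of (b)⇔(c) applies equally to any subset of the line monomials.

*Proof of Corollary B.* Only the diagonal $y=x_0+x_1$ is needed. On the four other quadrants $\varphi_C$ is affine, hence zero.

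A region of $\sigma_{01}$ with an edge on $\rho_0$ has function $\beta w_1$. By (5), that edge has weight $d-\beta\ge0$. Concavity gives $\varphi_C\le dw_1$ on $\sigma_{01}$. By symmetry $\varphi_C\le\varphi_{y^d}$ everywhere. So $M=y^d$ satisfies (c) for the four other quadrants.

Now fix a region of $\sigma_{01}$, with $\mu,c,k,\lambda$ as in (2). Put $N_{ij}=\{\nu\in\mathbb N^2:h_{ij}(\nu)\le c\}$, and call the set $\nu_1+\nu_2=k'$ *row $k'$*. The heights are convex and non-increasing. So $N_{ij}$ meets each row in a string of consecutive points, and
$$\ell_{ij}(c,k'+1)\ge\ell_{ij}(c,k')+1\qquad\text{whenever }\ell_{ij}(c,k')>0.\tag{7}$$

Giving $M=x^ay^b$ of degree $d$ with $E_{01}(M)$ in row $k$ is the same as giving two strings of $b+1$ points, one in row $k$ and one in row $d-k+b$. Their endpoints are $E_{01}(M)$ and $E_{23}(M)$. We have $c+\varphi_M\ge\varphi_C$ exactly when the strings lie in $N_{01}$ and $N_{23}$.

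If (c) holds for the region, then $b\le\lambda-1$ and $\ell_{23}(c,d-k+b)\ge b+1$. Now (7) gives (2).

Conversely, assume (2) and take $b=\lambda-1$. Use all of row $k$ of $N_{01}$, together with a string in $N_{23}$ supplied by (2). The first string contains $\mu$. So on $\sigma_{01}$,
$$\varphi_C\le c+\varphi_M\le c+\mu_1w_0+\mu_2w_1 .$$
Equality holds on the region, which gives (c). ∎

**The case treated in [BG].** Renumber the coordinates to match theirs. Their curve is given by two lengths $q,q'$ and two polygons $P_3,P_1$. On rows up to $d$, the height in the first cone is $(d-\nu_1-\nu_2)q$ on $P_3$ and $\infty$ off it. The same holds in the second cone with $P_1$ and $q'$.

In their notation, a vertex $\mu$ of $P_3$ has $c=s_\mu q$, $\lambda=r_\mu$ and $d-k+\lambda-1=d-n_\mu$. So (2) says that $l_\mu\ge r_\mu$ and $n_\mu q'\le s_\mu q$. These are exactly their conditions.

**A cubic with a cycle.** For $0<3a<b$ and $q>0$, let
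$$\varphi_C=\min(3w_0,\,3w_1,\,a+w_0+w_1,\,b)\ \text{ on }\sigma_{01},\qquad \varphi_C=\min(3w_2,\,3w_3,\,3q)\ \text{ on }\sigma_{23},$$
and $\varphi_C=0$ elsewhere. The only nontrivial instance of (2) comes from the bounded region, where $\mu=(1,1)$, $c=a$ and $\lambda=1$. It reads $\ell_{23}(a,1)\ge1$. So this curve is realizable if and only if $a\ge2q$.

## 5. Proof of Theorem C

For (i) and (ii), Proposition 4 reduces us to showing that the stated monomials span on $\Phi_S$. Let $f\in R$ be a nonzero form. We may assume that no $x_l$ divides $f$, so that $\varphi_f=0$ on every $\rho_l$.

**(i)** We use induction on $\deg f$, the case of degree $0$ being trivial. We may then also assume that $z\nmid f$.

For $p\in S$, let $m_p$ be the order at $p$ of $f|_{z=0}$. For each line $L_i\ni p$ other than $z=0$, let $k_i$ be its multiplicity in the tangent cone of $f$ at $p$. There is at least one such line, and
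$$\sum k_i\le\operatorname{mult}_pf\le m_p .$$
Choose integers $a_i\ge k_i$ with sum $m_p$, and put $M_p=\prod x_i^{a_i}$.

Let $w=ae_p+be_i$. If $L_i$ is not $z=0$, a term of the tangent cone gives
$$\varphi_f(w)\le a\operatorname{mult}_pf+bk_i\le am_p+ba_i=\varphi_{M_p}(w).$$
If $L_i$ is $z=0$, the lowest term of $f|_{z=0}$ gives $\varphi_f(w)\le am_p=\varphi_{M_p}(w)$. So $M=\prod_{p\in S}M_p$ satisfies $\varphi_M\ge\varphi_f$ on $\Phi_S$.

On the line $z=0$, the form $M$ divides $f$. Hence $f=hM+zf'$ for some forms $h,f'$. Expand $h$ in monomials in the $x_l$. Each resulting term of $hM$ has function at least $\varphi_f$ on $\Phi_S$. Therefore so does $zf'$, if it is nonzero. Apply the induction hypothesis to $f'$.

**(ii)** Let $o$ be the common point. Number the lines so that the exceptional one is $L_n$, and $L_0,L_1$ pass through $o$. Since $S$ is not collinear, $o\notin L_n$. Every $p\in S\setminus\{o\}$ lies on exactly two of the lines: $L_n$ and one line through $o$.

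So each cone at a point of $S$ has an adapted basis consisting of $x_n$ and two forms vanishing at $o$. Write $f=\sum_kx_n^kf_k(x_0,x_1)$. By (3), each nonzero summand has function at least $\varphi_f$ on $\Phi_S$.

Factor $f_k$ as a monomial in the $x_l$ with $o\in L_l$, times a form $h(x_0,x_1)$ divisible by none of them. Then $\varphi_h(ae_o+be_i)=a\deg h$. Also $\varphi_h=0$ on every $\rho_l$ and on the cones at points of $S\setminus\{o\}$. So every monomial of $h$ has function at least $\varphi_h$ on $\Phi_S$. Expanding $h$ finishes the proof.

**(iii)** Suppose that $S$ is not collinear and $\Phi_S$ is not skew. We show that $S$ is as in (ii).

In a triangle with vertices in $S$, call a vertex *exposed* if it lies on some $L_i$ that is not a side. Two exposed vertices, together with the third vertex, would give a skew triple. So every such triangle has two unexposed vertices. Each of these is a node, so the lines $L_i$ through it are exactly its two sides. In particular, all three sides are among the $L_i$.

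Fix a triangle $o,p,q$ in $S$ with $p,q$ unexposed, and let $r$ be another point of $S$. If $r\notin\overline{pq}$, then $\overline{pr}$ and $\overline{qr}$ are among the $L_i$. They must be $\overline{po}$ and $\overline{qo}$, which forces $r=o$, a contradiction. So $r\in\overline{pq}$.

In the triangle $o,p,r$, the vertex $o$ is exposed by $\overline{oq}$. So $r$ is unexposed, and lies only on $\overline{or}$ and $\overline{pq}$. Thus every $L_i$ meeting $S$, other than $\overline{pq}$, passes through $o$. ∎

## 6. Proof of Theorem D

Let $\sigma_{p,i},\sigma_{q,j},\rho_r$ be a skew triple in $\Phi$, and let $z=0$ be the line $\overline{pq}$. Then $x_i,x_j,z$ is a basis of $R_1$. Let $u,v$ be the scalar multiples of $x_i/z$ and $x_j/z$ with $u(r)=v(r)=1$.

Let $h\in R$ be a form of degree $d$, and let $\Delta_h$ be the Newton polygon of $h/z^d\in K[u,v]$. By (3),
$$\begin{aligned}\varphi_h(ae_p+be_i)&=ad+\min_{(\alpha,\beta)\in\Delta_h}(b\alpha-a\beta),\\ \varphi_h(ae_q+be_j)&=ad+\min_{(\alpha,\beta)\in\Delta_h}(b\beta-a\alpha).\end{aligned}\tag{8}$$

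Call a lattice polygon or segment $\Delta$ *slanted* if it lies in a rectangle $[0,A]\times[0,B]$, with $A,B\ge1$, and meets its boundary exactly in $(0,0)$ and $(A,B)$. All its edges then have positive slope. Put $d=A+B$. We need two observations.

**(O1)** The functionals in (8) include all edge normals of $\Delta$ and of the rectangle. Moreover, each vertex of $\Delta$ is the unique minimizer of one of them. So if $\varphi_h$ is at least the function given by (8) for $\Delta$, then $\Delta_h\subset\Delta$. If the two functions are equal, then $\Delta_h=\Delta$.

**(O2)** Let $g(u,v)$ have Newton polygon $\Delta$, and put $f=z^dg$. On the triangle $x_ix_jz=0$, the form $f$ vanishes only at $p$ and $q$. Its tangent cones there are $x_i^A$ and $x_j^B$. Hence $\varphi_f(ae_p+be_l)=aA$ for $l\ne i$, and $\varphi_f(ae_q+be_l)=aB$ for $l\ne j$.

*Proof of (i).* Let $N\ge1$. The triangle $\Delta$ with vertices $(0,0)$, $(N,N+1)$, $(2N+1,2N+3)$ is slanted and unimodular. So $\chi_1=u^Nv^{N+1}$ and $\chi_2=u^{2N+1}v^{2N+3}$ are coordinates on the torus.

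Take $g=(\chi_1-1)+\gamma(\chi_2-1)$ with $\gamma\in K$ general, and put $f=z^dg$. The only node in the torus at which $g$ vanishes is $r$. There the curve is smooth and tangent to no $L_l$. By (O2) and Lemma 1, $C=\operatorname{Trop}(f)$ is a fan contained in $\Phi$, and $\varphi_C=\varphi_f$.

Suppose $\varphi_C=\min(c_M+\varphi_M)$. Evaluating at $0$ gives an $M$ with $c_M=0$, so $\varphi_M\ge\varphi_f$. Then $M(r)=0$, and $\Delta_M\subset\Delta$ by (O1).

So $M/z^d$ is a combination of $1,\chi_1,\chi_2$ with at least two terms. It is therefore irreducible as a Laurent polynomial. In any factorization of $M$, some factor has a translate of $\Delta_M$ as its Newton polygon. This polygon has height at least $N+1$, so that factor has degree greater than $N$. ∎

Now take the standard plane. By symmetry we may assume $p=p_{01}$, $i=0$, $q=p_{23}$, $j=3$ and $r=p_{12}$. Then $L_1$ is $u=1$ and $L_2$ is $v=1$.

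For slanted $\Delta$ and $1\le m\le\min(A,B)$, let $C(\Delta,m)\subset\Phi$ be the fan with the following weighted ray vectors:

- $(\alpha+\beta,\alpha,0,0)$ for each edge vector $(\alpha,\beta)$ of the upper boundary of $\Delta$;
- $(0,0,\beta,\alpha+\beta)$ for each edge vector $(\alpha,\beta)$ of the lower boundary;
- $m(e_1+e_2)$, $(B-m)e_1$ and $(A-m)e_2$, omitting zero vectors.

Edges are oriented from $(0,0)$ to $(A,B)$. A segment counts as both boundaries.

**Lemma 6.** *$C(\Delta,m)$ is realizable if and only if some $g\in K[u,v]$ has Newton polygon $\Delta$, has multiplicity $m$ at $(1,1)$, and has neither $u=1$ nor $v=1$ in its tangent cone there.*

*Proof.* Define $\psi$ on $\sigma_{p,0}$ and $\sigma_{q,3}$ by (8) for $\Delta$. Put $\psi=Aw_0$ on $\sigma_{p,1}$, $\psi=Bw_3$ on $\sigma_{q,2}$, $\psi=m\min(w_1,w_2)$ on $\sigma_{12}$, and $\psi=0$ elsewhere.

The corners of $\psi$ inside the quadrants give the first two families of rays and the ray $m(e_1+e_2)$. By (5), the weights on $\rho_0,\dots,\rho_3$ are $0,\ B-m,\ A-m,\ 0$. So $\psi=\varphi_{C(\Delta,m)}$.

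If $\varphi_f=\psi$ with $f=\sum t^cf_c$, then $\varphi_{f_0}=\psi$ near the origin, and hence everywhere by homogeneity. So in (6) we may take $f\in R$.

For such $f$, the equality $\varphi_f=\psi$ on $\sigma_{12}$ is exactly the stated condition on $g=f/z^d$ at $(1,1)$. By (O1) and (O2), equality on the other quadrants is equivalent to $\Delta_f=\Delta$. ∎

*Proof of (ii).* Let $\Delta$ be the segment from $(0,0)$ to $(1,k)$, and let $m=1$. Up to a scalar, the only candidate is $g=uv^k-1$. Its tangent line at $(1,1)$ is $(u-1)+k(v-1)=0$. By Lemma 6, $C(\Delta,1)$ is realizable exactly when $k\ne0$ in $K$. ∎

*Proof of (iii).* Choose a basis $\theta,\theta'$ of the dual lattice such that $\theta$ is constant on no edge of $\Delta$. For large $N$, the unimodular map
$$\bigl(N\theta+\theta',\ (N+1)\theta+\theta'\bigr)$$
sends $\Delta$ to a translate of a slanted polygon $\Delta_N$ with $A,B\ge m$. Take the curves $C(\Delta_N,m)$ for $2m+1$ such values of $N$.

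Monomial coordinate changes, and multiplication by monomials, preserve the multiplicity at $(1,1)$. So if one of these curves is realizable, Lemma 6 gives the required polynomial.

Conversely, suppose that the polynomial exists. The lines $u=1$ and $v=1$ correspond to the one-parameter subgroups $(N+1)\theta+\theta'$ and $N\theta+\theta'$. In characteristic $0$, the subgroups $N\theta+\theta'$ have pairwise distinct tangent directions. The tangent cone has at most $m$ directions, so it excludes at most $2m$ values of $N$. Lemma 6 applies to a remaining value. ∎

## 7. A question of Brugallé and Shaw

The self-intersection of a fan curve of degree $d$ in $L^3_2$ is
$$C^2=d^2-\sum_{i<j}\ \sum_{w,w'}\min(w_iw'_j,\ w_jw'_i).$$
The inner sum runs over ordered pairs of weighted ray vectors in the interior of $\sigma_{ij}$; see [S] and [BGS, §2].

**Proposition 7.** *The standard plane over $\mathbb C$ contains an integral sextic whose tropicalization has self-intersection $-2$.*

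The parametrization below is adapted from a family of negative curves on blown-up toric surfaces due to Laface and Ugaglia [LU].

*Proof.* Put
$$x_0=s^5(s-2),\quad x_1=-s^3(s-2)(s^2-1),\quad x_2=-(s-1)^3(s+1),\quad x_3=2s-1 .$$
Then $x_0+x_1=s^4-2s^3=-(x_2+x_3)$, so this is a curve in the standard plane.

Regard the $x_i$ as binary sextics. Their vectors of vanishing orders at $s=0,\,2,\,1,\,-1,\,\infty,\,\tfrac12$ are
$$(5,3,0,0),\ \ (1,1,0,0),\ \ (0,1,3,0),\ \ (0,1,1,0),\ \ (0,0,2,5),\ \ (0,0,0,1).$$
These vectors lie on distinct rays. Divided by the degree of the parametrization, they are the weighted ray vectors of the image curve. They are primitive, so that degree is $1$. Therefore
$$C^2=36-(15+1+2\cdot3)-(3+1+2\cdot1)-10=-2 .\qquad ∎$$

The vectors $(5,3,0,0)$, $(0,0,2,5)$ and $(0,1,1,0)$ satisfy (1), so this example has a skew triple.
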